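\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\SL}{\mathrm{SL}_4(\R)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title{Universality of real algebraic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

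\begin{document}

\begin{abstract}
We show that deciding whether a link in $\rp^3$ is realized by a smooth
irreducible algebraic curve of given degree and genus is at least as hard as
deciding whether a system of polynomial equations has a real solution.
We also show that every finite connected simplicial complex is a homotopy
retract of a rigid isotopy class of such curves.
\end{abstract}
\maketitle

Which links in $\rp^3$ are formed by the real points of a smooth irreducible
algebraic curve of degree $d$ and genus $g$? This is the spatial version of
the question of Harnack \cite{Harnack} and Hilbert \cite{Hilbert} on plane
curves. Bj\"orklund \cite{Bj} answered it for rational curves with $d\le5$,
and Mikhalkin and Orevkov \cite{MO1} for $d\le 6$, $g\le1$. Mikhalkin and
Orevkov also classified, in every degree, the links on which Viro's invariant
\cite{Vi} is maximal \cite{MO2,MO3}. In particular, if a curve of degree
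$d>1$ has $l$ real components, all of them non-contractible, then $d\ge l+2$,
and for $d=l+2$ the curve is unique up to rigid isotopy and reflection
\cite[Section 2]{MO3}.

We prove that the problem is universal already in the range
$d\le l+l^\eps$. Any system of polynomial equations with integer coefficients
can be converted, in polynomial time, into a link which is algebraic of a
prescribed degree and genus if and only if the system has a real solution
(Theorem \ref{thm-hard}). In other words, realizability is $\exists\R$-hard.
So it is NP-hard, and unless $\mathrm{NP}=\exists\R$ it has no certificates
that can be checked in polynomial time. Furthermore, a rigid isotopy class can
have any finite connected complex as a homotopy retract
(Theorem \ref{thm-retract}), and the topological type of a link can force two
of its components to be doubly exponentially close (Theorem \ref{thm-close}).
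The genus of our curves grows with the degree, and we leave the case of
rational knots open.

For configurations of points in the plane such statements are due to Mn\"ev
\cite{Mn} and to Goodman, Pollack and Sturmfels \cite{GPS}. Linear algebra
carries them over to configurations of skew lines, a subject surveyed in
\cite{VV}. The main difficulty is the passage to irreducible curves. A curve
with $d$ close to $l$ can be approximated by lines, but the approximation is
much too rough to preserve linking numbers. We overcome this with a
straightening theorem (Theorem \ref{thm-sat}): a link whose components are
isotopic to lines is isotopic to a union of lines if and only if a certain
satellite of it is an irreducible algebraic link of a certain degree.

Throughout the paper a real curve $K\subset\pp^3$ is a complex curve invariant
under conjugation, and $\R K$ is the set of its real points. Smoothness and
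irreducibility refer to the complex curve. Rigid isotopy classes are the
connected components of the space of smooth real curves.

\section{Lines and pseudolines}

We fix the standard scalar product and orientation of $\R^4=\R^2\oplus\R^2$
and give $\rp^3=S^3/\pm1$ the round metric, in which lines have length $\pi$.
We identify an oriented line with its unit bivector and write
$\Omega\subset\Lambda^2\R^4$ for the space of oriented lines. The wedge
product defines a symmetric bilinear form $\la\ ,\ \ra$ on the 6-dimensional
space $\Lambda^2\R^4$. For $x,x'\in\Omega$ the number $|\la x,x'\ra|$ is the
product of the sines of the two principal angles between $x$ and $x'$.
The smaller angle is the distance between the lines in $\rp^3$, so
\begin{equation}\label{eq-dist}
\sin^2\dist(x,x')\le|\la x,x'\ra|\le\dist(x,x').
\end{equation}
We orient $\rp^3$ so that $\lk(x,x')=\frac12\sign\la x,x'\ra$ for skew lines.

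We use two kinds of coordinates on $\Omega$. The first comes from the
decomposition $x=(u+v)/\sqrt2$ into self-dual and anti-self-dual parts.
It gives $\Omega=S^2\times S^2$ and
\begin{equation}\label{eq-uv}
2\la x,x'\ra=u\cdot u'-v\cdot v'.
\end{equation}
Thus $O(3)\times O(3)$ acts on $\Omega$ preserving $\la\ ,\ \ra$.
Let $\Pi(x)$ be the orthogonal projector of $\R^4$ onto the 2-plane $x$.
Then $\Pi(x)-\frac12I$ is the image of $u\otimes v$ under a fixed linear
isomorphism between $\R^3\otimes\R^3$ and the space of traceless symmetric
$4\times4$ matrices.

For the second kind, let $o=\R^2\oplus0$ and $r=0\oplus\R^2$. The set
$\Omega_+=\{x\in\Omega:\la x,r\ra>0\}$ consists of the graphs of linear maps
$Z:\R^2\to\R^2$. For the graphs of $Z$ and $Z'$ the form $\la\ ,\ \ra$ has
the sign of $\det(Z-Z')$.

A {\em pseudoline} is an oriented smooth non-contractible knot in $\rp^3$.
It meets every plane. The linking number of two disjoint pseudolines belongs
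to $\frac12+\Z$, so it has a well-defined sign.

\begin{defn}
A link of $l$ pseudolines has {\em excess} at most $e$ if almost every plane
meets it in at most $l+e$ points.
\end{defn}

This property is preserved by projective transformations and passes to
sublinks. If the link is the real locus of a smooth curve of degree $d$, then
its excess is at most $d-l$.

\begin{defn}
A pseudoline is {\em $\eta$-close} to $y\in\Omega$ if they have oriented
constant speed parametrizations by $\R/\Z$ whose pointwise distance is less
than $\eta$.
\end{defn}

Suppose that $A$ and $A'$ are $\eta$-close to $y$ and $y'$. Then
\begin{equation}\label{eq-lk}
|\la y,y'\ra|\ge2\eta\quad\Longrightarrow\quad\lk(A,A')=\lk(y,y').
\end{equation}
Indeed, the open $\eta$-neighborhoods of $y$ and $y'$ are disjoint by
\eqref{eq-dist}, and each pseudoline is homotopic to its line inside the
corresponding neighborhood.

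\begin{lem}\label{lem-crofton}
For every $\eta>0$ there is a constant $C(\eta)$ with the following property.
In a link of pseudolines of excess at most $e$, all but at most $C(\eta)e$
components are shorter than $2\pi$ and $\eta$-close to lines.
\end{lem}
\begin{proof}
By Crofton's formula the length of a curve is $\pi$ times the mean number of
its points in a plane. So every component has length at least $\pi$, while the
total length is at most $\pi(l+e)$. Hence at most $\pi e/\delta$ components
are longer than $\pi+\delta$. Each of the others lifts to a path of length at
most $\pi+\delta$ between antipodal points of $S^3$. By the Arzel\`a--Ascoli
theorem, if $\delta$ is small in terms of $\eta$, then such a path, traversed
with constant speed, stays $\eta$-close to a great semicircle.
\end{proof}

The approximating lines could all lie in one plane or pass through one point.
We exclude this by a projective change of coordinates, in the spirit of the
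balancing arguments of Hersch \cite{He} and Forster \cite{Fo}.
Let $p(t)$, $0\le t\le1$, be the unit vectors representing a constant speed
parametrization of a pseudoline $A$. We set
$$\Pi(A)=2\int_0^1p(t)p(t)^T\,dt.$$
For a line this is the projector defined above. If $A$ is $\eta$-close to $y$,
then $\Pi(A)-\Pi(y)=O(\eta)$.

\begin{lem}\label{lem-balance}
For every $\eta>0$ there is $\delta>0$ with the following property.
If $\cA$ is a link of $l$ pseudolines of excess at most $e$, and
$e+1\le\delta l$, then there exists $\gamma\in\SL$ with
$$\Big|\frac1l\sum_{A\in\cA}\Pi(\gamma A)-\frac12I\Big|\le\eta.$$
\end{lem}
\begin{proof}
Consider the continuous vector field
$V(H)=\frac1l\sum\Pi(\exp(H)A)-\frac12I$ on the Euclidean space of traceless
symmetric matrices. We show that $\tr(HV(H))>-\eta|H|$ whenever $|H|$ is large
enough. Then the field $V(H)+\eta H/R$ points outward on a large sphere
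$|H|=R$, so it has a zero inside, and the lemma follows.

Take a sequence of matrices $H$ with $|H|\to\infty$. Let
$\lambda_1\ge\dots\ge\lambda_4$ be the eigenvalues of $H$, and let $E_k$ be
the orthogonal projector onto the span of the first $k$ eigenvectors. Then
$$\tr(HV(H))=\sum_{k=1}^3(\lambda_k-\lambda_{k+1})\cdot
\frac1l\sum_{A\in\cA}\Big(\tr\big(E_k\Pi(\exp(H)A)\big)-\frac k2\Big).$$
After passing to a subsequence, each $E_k$ has a limit $E_k^\infty$, and each
gap $\lambda_k-\lambda_{k+1}$ is bounded or tends to infinity. Bounded gaps
contribute $o(|H|)$. Suppose that the $k$th gap tends to infinity. Then
$\exp(H)$ moves the points outside $\pp(\ker E_k^\infty)$ towards
$\pp(\operatorname{im}E_k^\infty)$, uniformly on compact sets.

If $k=3$, then $\pp(\ker E_k^\infty)$ is a point. All components but at most
one avoid it, and for them the trace tends to $2>\frac k2$.

If $k\le2$, then $\pp(\ker E_k^\infty)$ lies in a plane. It contains at most
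one component, since any two pseudolines in a plane intersect. For every other
component $A$ some point of $\exp(H)A$ tends to
$\pp(\operatorname{im}E_k^\infty)$. Fix $\eta'>0$. If $\exp(H)A$ is
$\eta'$-close to a line, then this line eventually passes within $2\eta'$ of
$\pp(\operatorname{im}E_k)$. In that case the trace is at least
$1-O(\eta')\ge\frac k2-O(\eta')$.

By Lemma \ref{lem-crofton} these estimates apply to all but at most
$C(\eta')e+1$ components, and for the remaining ones the trace is
non-negative. Each gap is at most $2|H|$. Therefore
$$\liminf\frac{\tr(HV(H))}{|H|}\ge-O\big(\eta'+(C(\eta')+1)\delta\big)$$
with an absolute implied constant. It remains to choose first $\eta'$ and then
$\delta$ small enough.
\end{proof}

\section{Rigidity of the space of lines}

Chow's theorem \cite{Ch} describes the bijections of the space of lines that
preserve incidence. We need a statement of this kind for correspondences
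which are a priori neither continuous nor single-valued, and which are allowed
to make skew lines intersect.

\begin{prop}\label{prop-rigid}
Let $\mu$ be a Borel probability measure on the set of pairs
$(x,y)\in\Omega\times\Omega$. Suppose that
\begin{itemize}
\item $x$ is uniformly distributed on $\Omega$;
\item $\int\Pi(y)\,d\mu=\frac12I$;
\item $\la x,x'\ra\la y,y'\ra\ge0$ almost everywhere with respect to
$\mu\times\mu$.
\end{itemize}
Then there exists $h\in O(3)\times O(3)$ such that $y=h(x)$ almost everywhere.
\end{prop}
\begin{proof}
We write $x=(u,v)$ and $y=(U,V)$. For a function $f(y)$ we denote by
$\bar f(x)$ its conditional expectation given $x$. Let $\bar f_{pq}$ be the
component of $\bar f$ in the space of spherical harmonics of degree $p$ in $u$
and degree $q$ in $v$.

{\em Step 1: intersecting lines go to intersecting lines.}
Given a continuous function $F(y,y')$, push the measure $F\,d\mu\,d\mu'$
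forward to $\R$ by the function $t=u\cdot u'-v\cdot v'$. The variables
$u\cdot u'$ and $v\cdot v'$ are independent and uniform on $[-1,1]$. So the
resulting measure has a density $\rho_F(t)$ with
$|\rho_F|\le\frac12\max|F|$. If $F=f(y)f'(y')$, then the Funk--Hecke formula
gives
$$\rho_F(t)=\sum_{p,q}\kappa_{pq}(t)\,(\bar f_{pq},\bar f'_{pq})_{L^2},\qquad
\kappa_{pq}(t)=\frac14\int P_p(s+t)P_q(s)\,ds.$$
Here $P_p$ is the Legendre polynomial extended by zero outside $[-1,1]$.
The functions $\kappa_{pq}$ are continuous and bounded by $\frac12$, so
$\rho_F$ is continuous. By the Stone--Weierstrass theorem and the bound above,
$\rho_F$ is continuous for every continuous $F$.

Let $F_\pm=\max(0,\pm\la y,y'\ra)^2$. By hypothesis $\rho_{F_+}$ vanishes for
$t<0$ and $\rho_{F_-}$ vanishes for $t>0$. Hence both vanish at $t=0$, and
$\rho_F(0)=0$ for $F=\la y,y'\ra^2$.

{\em Step 2: a sharp inequality.}
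We have $\kappa_{pq}(0)=0$ for $p\ne q$ and $2\kappa_{pp}(0)=1/(2p+1)$.
For a tensor-valued function $f(y)$ put
$$Q(f)=\sum_p\frac{\|\bar f_{pp}\|^2}{2p+1}.$$
By \eqref{eq-uv},
$$4\la y,y'\ra^2=(U\otimes U)\cdot(U'\otimes U')
+(V\otimes V)\cdot(V'\otimes V')-2(U\otimes V)\cdot(U'\otimes V').$$
So the conclusion of Step 1 reads
$$Q(U\otimes U)+Q(V\otimes V)=2Q(U\otimes V).$$
The mean of $U\otimes U$ is a $3\times3$ matrix of trace 1. Its squared norm
is at least $\frac13$, so $Q(U\otimes U)\ge\frac13$. Similarly
$Q(V\otimes V)\ge\frac13$. On the other hand, $U\otimes V$ has norm 1, and its
mean is zero by the second hypothesis. So $Q(U\otimes V)\le\frac13$.

Thus $Q(U\otimes V)=\frac13$. This is possible only if the conditional
expectation of $U\otimes V$ has norm 1 and coincides with its
$(1,1)$-component. In other words,
$$U\otimes V=B(u\otimes v)$$
almost everywhere, where $B$ is a linear operator on $\R^3\otimes\R^3$.
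By continuity $B$ takes every unit decomposable tensor to a unit decomposable
tensor.

{\em Step 3: the operator $B$.}
A 3-dimensional space of decomposable tensors has the form $\R^3\otimes v'$ or
$u'\otimes\R^3$. By connectedness the spaces $B(\R^3\otimes v)$ are all of the
same kind, and so are the spaces $B(u\otimes\R^3)$. These two kinds are
different. Otherwise all the spaces would coincide, since two spaces of the
same kind with a non-zero intersection are equal. We would get a $3\times3$
matrix depending linearly on $v$ and invertible for all $v\in S^2$, although
its determinant is an odd function of $v$.

After transposing the factors in the target if necessary, we thus have
$B(u\otimes\R^3)=\alpha(u)\otimes\R^3$ and
$B(\R^3\otimes v)=\R^3\otimes\beta(v)$ with unit vectors $\alpha(u)$ and
$\beta(v)$. Hence $B(u\otimes v)=\pm\alpha(u)\otimes\beta(v)$. Fixing $v$ we
see that $\alpha(u)=\pm h_1u$ with $h_1\in O(3)$. Similarly
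$\beta(v)=\pm h_2v$. So $B=\pm h_1\otimes h_2$, where the sign is constant by
continuity and may be absorbed in $h_1$.

We conclude that $y=\sigma h(x)$, where $\sigma=\pm1$ is a measurable function
of $(x,y)$, and $h(u,v)$ is either $(h_1u,h_2v)$ or $(h_2v,h_1u)$. In the
second case $h$ reverses the form $\la\ ,\ \ra$. Then the third hypothesis
gives $\sigma\sigma'=-1$ almost everywhere, so $(\int\sigma\,d\mu)^2=-1$,
which is absurd. In the first case it gives $\sigma\sigma'=1$, so $\sigma$ is
constant and may be absorbed in $h$.
\end{proof}

\section{Clusters and their cores}

We fix once and for all a sequence $x_1,x_2,\dots$ of pairwise skew lines
which is equidistributed in $\Omega_+$. Almost every random sequence has these
properties.

\begin{defn}
An {\em $(N,m)$-cluster} is a link of pseudolines $A_{a,s}$, $1\le a\le N$,
$1\le s\le m$, which has excess at most $m$ and satisfies
$$\lk(A_{a,s},A_{b,t})=\lk(x_a,x_b)\qquad\text{for } a\ne b.$$
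An {\em $\eta$-frame} of the cluster is a pair $(\gamma,h)$ with
$\gamma\in\SL$ and $h\in O(3)\times O(3)$ such that $\gamma A_{a,s}$ is
$\eta$-close to $h(x_a)$ for all but at most $\eta Nm$ pairs $(a,s)$.
\end{defn}

\begin{prop}\label{prop-frame}
Let $\eta>0$. If $N$ is large enough, then for every $m$ every
$(N,m)$-cluster has an $\eta$-frame.
\end{prop}
\begin{proof}
Otherwise there is a sequence of clusters without $\eta$-frames along which
$N\to\infty$. Note that $(m+1)/Nm\to0$. By Lemmas \ref{lem-crofton} and
\ref{lem-balance} we can choose for each cluster an element $\gamma\in\SL$, a
number $\eta'>0$ and lines $y_{a,s}\in\Omega$ with the following properties.
The numbers $\eta'$ tend to zero, the pseudoline $\gamma A_{a,s}$ is
$\eta'$-close to $y_{a,s}$ for all but $o(Nm)$ exceptional pairs $(a,s)$, and
the mean of $\Pi(y_{a,s})$ tends to $\frac12I$.

Consider the uniform measure on the $2Nm$ points
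$\pm(x_a,y_{a,s})\in\Omega\times\Omega$. Along a subsequence these measures
converge weakly to a measure $\mu$, which satisfies the first two hypotheses
of Proposition \ref{prop-rigid}. By \eqref{eq-lk} the continuous function
$\max(0,-\la x,x'\ra\la y,y'\ra)$ is at most $2\eta'$ on pairs of
non-exceptional points with different indices $a$. The proportion of all other
pairs tends to zero. So the third hypothesis holds as well.

Hence $\mu$ is supported on the graph of some $h\in O(3)\times O(3)$.
It follows that $y_{a,s}-h(x_a)=o(1)$ for all but $o(Nm)$ pairs $(a,s)$.
Thus $(\gamma,h)$ is eventually an $\eta$-frame, a contradiction.
\end{proof}

Now we choose $\eta$ and $N$. Suppose that $b\in\Omega$ satisfies
$\la b,x\ra\ge0$ for all $x\in\Omega_+$. A line meeting $r$ lies in the closure
of $\Omega_+$ with both of its orientations, so it meets $b$. Hence $b=\pm r$,
and the inequality gives $b=r$. Note that $\la r,o\ra=1$. By compactness there
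are $\theta>0$ and non-empty open sets $O_1,\dots,O_p\subset\Omega_+$ such that
\begin{equation}\label{eq-O}
\la b,o\ra\le\tfrac12\quad\Longrightarrow\quad
\la b,\cdot\,\ra\le-\theta\ \text{ on one of the sets }O_j.
\end{equation}
Let $O_0\subset\Omega_+$ be a neighborhood of $o$ so small that $h(x)$ is
$\frac1{10}$-close to $h(o)$ for all $x\in O_0$ and $h\in O(3)\times O(3)$.

We fix $\eta\le\min(\frac\theta2,\frac1{20})$ such that each of
$O_0,\dots,O_p$ has relative measure greater than $3\eta$ in $\Omega_+$.
Then we fix $N$ so large that
\begin{itemize}
\item each of $O_0,\dots,O_p$ contains more than $2\eta N$ of the lines
$x_1,\dots,x_N$;
\item $\eta N\ge\max(1,C(\eta))$;
\item every $(N,m)$-cluster has an $\eta$-frame.
\end{itemize}
From now on $\eta$ and $N$ are these absolute constants, and we speak simply of
clusters and frames.

\begin{defn}
The {\em core} of a frame $(\gamma,h)$ is the oriented line
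$c=\gamma^{-1}h(o)$. The {\em tube} of the frame is the inverse image under
$\gamma$ of the closed $\frac15$-neighborhood of the line $h(o)$.
\end{defn}

\begin{lem}\label{lem-tube}
Let $(\gamma,h)$ be a frame of a cluster $\cA$, and let $B$ be a pseudoline
such that $\gamma B$ is $\eta$-close to a line. Suppose that all but at most
$\eta Nm$ components of $\cA$ are disjoint from $B$ and linked with it with
the same sign $\sigma$. Then $B$ avoids the tube, and $\lk(B,c)=\sigma/2$.
\end{lem}
\begin{proof}
Reversing $B$ if necessary, we assume that $\sigma=1$. Let $\gamma B$ be
$\eta$-close to $h(b)$, where $b\in\Omega$. Suppose that
$\la b,o\ra\le\frac12$. By \eqref{eq-O} there are more than $2\eta Nm$ pairs
$(a,s)$ with $\la h(b),h(x_a)\ra\le-2\eta$. For one of them $\gamma A_{a,s}$ is
$\eta$-close to $h(x_a)$ and positively linked with $\gamma B$. This
contradicts \eqref{eq-lk}. Thus $\la h(b),h(o)\ra>\frac12$, and the lemma
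follows from \eqref{eq-dist} and \eqref{eq-lk}.
\end{proof}

The frames of two clusters may differ by an arbitrarily large projective
transformation. The next statement holds regardless of this.

\begin{prop}\label{prop-cores}
Let $\cA$ and $\cA'$ be clusters. Suppose that each component of $\cA'$ is
disjoint from, and linked with sign $\sigma$ with, all but at most one
component of $\cA$. Let $c$ and $c'$ be the cores of arbitrary frames of $\cA$
and $\cA'$. Then $c$ avoids the tube of the frame of $\cA'$, and
$\lk(c,c')=\sigma/2$.
\end{prop}
\begin{proof}
Let $(\gamma,h)$ be the frame of $\cA$, and let $\cA'$ have $Nm$ components.
Apply Lemma \ref{lem-crofton} to $\gamma\cA'$. For all but at most
$C(\eta)m\le\eta Nm$ components $B$ of $\cA'$ the pseudoline $\gamma B$ is
$\eta$-close to a line. By Lemma \ref{lem-tube} these components are disjoint
from $c$ and linked with it with sign $\sigma$. Now apply Lemma \ref{lem-tube}
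to the cluster $\cA'$ and the pseudoline $c$. This is possible because every
projective image of $c$ is a line.
\end{proof}

\section{Satellites of line configurations}

A {\em parallel} of a pseudoline $A$ is a push-off of $A$ whose linking number
with $A$ is $\frac12$. By $m$ {\em parallel copies} of $A$ we mean $m$ disjoint
core circles, oriented as $A$, of the thin annulus between $A$ and its
parallel.

\begin{defn}\label{def-sat}
Let $W=W_1\cup\dots\cup W_n$ be a link of pseudolines, and let $m_{i,a}\ge2$
be integers, $1\le i\le n$, $1\le a\le N$. Identify the solid torus
$\rp^3\smallsetminus r$ with a thin tubular neighborhood of $W_i$ by an
orientation-preserving diffeomorphism taking $o$ to $W_i$ and parallels to
parallels. Replace $W_i$ with the images of $x_1,\dots,x_N$. Then replace the
image of $x_a$ with $m_{i,a}$ parallel copies, which we call the {\em bundle}
$(i,a)$. The resulting link $L$ is the {\em satellite} of $W$ with
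multiplicities $m_{i,a}$.
\end{defn}

The isotopy type of $L$ depends only on that of $W$ and on the multiplicities.
We write $\nu=nN$ for the number of bundles and $l=\sum m_{i,a}$ for the number
of components of $L$. All these components are pseudolines. Since parallels go
to parallels, our identifications preserve the linking numbers inside each
solid torus. So the linking number of components from two different bundles
$(i,a)$ and $(j,b)$ is $\lk(x_a,x_b)$ if $i=j$, and $\lk(W_i,W_j)$ if $i\ne j$.

Suppose that a link isotopic to $L$ has excess at most $m$, where
$m\le m_{i,a}$ for all $i,a$. Then the first $m$ components of each of the
bundles $(i,1),\dots,(i,N)$ form a cluster. We denote it by $\cA_i$.

\begin{thm}\label{thm-sat}
Let $W$ be a link of $n$ pseudolines, each of which is isotopic to a line.
Let $L$ be its satellite with all multiplicities equal to $m\ge2n\nu$.
The following conditions are equivalent.
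\begin{itemize}
\item[(a)] $W$ is isotopic to a union of $n$ lines.
\item[(b)] $L$ is isotopic to $\R K$ for a smooth irreducible real curve
$K\subset\pp^3$ of degree $l+2\nu$ and genus $l-1$.
\item[(c)] $L$ is isotopic to a link of excess at most $m/n$.
\end{itemize}
\end{thm}

\subsection{Construction of curves}
We connect the real lines by a few imaginary ones and smooth the resulting
nodal curve in the standard way, cf.~\cite{HH}. For later use we do this in
families.

\begin{prop}\label{prop-construct}
Let $T$ be a compact space and let $\gamma_1,\dots,\gamma_\nu:T\to\SL$ be
continuous maps such that the lines $\ell_\alpha(t)=\gamma_\alpha(t)o$ are
pairwise skew for every $t$. Let $m_\alpha\ge2$ and $l=\sum m_\alpha$.
Then there is a continuous family $K(t)$ of smooth irreducible real curves of
degree $l+2\nu$ and genus $l-1$ such that $\R K(t)$ is isotopic to the link
made of $m_\alpha$ parallel copies of each $\ell_\alpha(t)$. Its components can
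be made arbitrarily $C^1$-close to the corresponding lines $\ell_\alpha(t)$.
\end{prop}
\begin{proof}
Let $\ell_0(t)$ be the image under $\gamma_1(t)$ of the graph of a small
multiple of the identity. It is a parallel of $\ell_1(t)$, and we count it as
one of the copies of this line. Accordingly we put $k_1=m_1-1$ and
$k_\alpha=m_\alpha$ for $\alpha>1$. After a change of coordinates by an element
of $\SL$ depending continuously on $t$, we have $\ell_0(t)=r$. Up to
orientation, $\ell_\alpha(t)$ is then the graph of a matrix
$Z_\alpha=Z_\alpha(t)$.

Choose $q_\alpha\in\CC^2$ so that the $2\nu$ points
$[q_\alpha],[\bar q_\alpha]\in\pp^1$ are distinct. The matrices
$Z_\beta-Z_\alpha$ with $\beta\ne\alpha$ are real and invertible. So the points
$[(Z_\beta(t)-Z_\alpha(t))q_\alpha]$ form a compact subset of
$\pp^1\smallsetminus\rp^1$. Choose real matrices $J_\alpha$ with
$\det J_\alpha>0$ so that the points $[J_\alpha q_\alpha]$ lie outside this
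subset and the $2\nu$ points $[J_\alpha q_\alpha],[J_\alpha\bar q_\alpha]$ are
distinct. For a small $\eps>0$ let $X(t)\subset\pp^3$ be the union of
\begin{itemize}
\item the line $r$;
\item the graphs $\Lambda_{\alpha,s}$ of $Z_\alpha+\eps sJ_\alpha$, where
$s=1,\dots,k_\alpha$;
\item the lines
$\Gamma_\alpha=\{(aq_\alpha,\ aZ_\alpha q_\alpha+bJ_\alpha q_\alpha):
a,b\in\CC\}$ and their conjugates.
\end{itemize}

The $l$ real lines are pairwise disjoint. They form the required link because
$\det J_\alpha>0$. The $2\nu$ imaginary lines are pairwise disjoint by the
choice of $q_\alpha$ and $J_\alpha$. In particular, they have no real points.
The line $\Gamma_\alpha$ meets the graph of $Z$ if and only if
$(Z-Z_\alpha)q_\alpha$ is a multiple of $J_\alpha q_\alpha$. So among our real
lines it meets exactly $r$ and the lines $\Lambda_{\alpha,s}$. Thus $X(t)$ is a
connected nodal curve of degree $l+2\nu$ with $2\nu+2(l-1)$ nodes, none of them
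real. Its arithmetic genus is $l-1$.

The curve $X(t)$ is built from $r$ by attaching lines one at a time, each at
one or two points. Since $H^1(\pp^1,\cO)=H^1(\pp^1,\cO(-1))=0$, we get
$H^1(X(t),\cO(1))=0$ by induction.

Parametrize the graphs by the first summand of $\CC^2\oplus\CC^2$, the line $r$
by the second summand, and $\Gamma_\alpha$ by $(a,b)$. At the nodes the vectors
$(1,\eps s)$ and $(0,1)$ on $\Gamma_\alpha$ are identified with $q_\alpha$ on
$\Lambda_{\alpha,s}$ and with $J_\alpha q_\alpha$ on $r$. These data do not
involve $t$. So $X(t)$ is a fixed real nodal curve $X_0$, embedded by four real
sections of a fixed real line bundle, and only the sections depend on $t$.

Choose a real one-parameter smoothing $X_\lambda$ of the abstract curve $X_0$.
The line bundle is given by a real divisor consisting of smooth points, so it
extends to $X_\lambda$. As its first cohomology vanishes, its spaces of
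sections form a real vector bundle near $\lambda=0$. A trivialization of this
bundle extends our four sections to $X_\lambda$, continuously in $(t,\lambda)$.
Being an embedding is an open condition and $T$ is compact. So for a small real
$\lambda\ne0$ we get embeddings of the smooth connected curve $X_\lambda$ for
all $t$. Let $K(t)$ be their images. Since $X_0$ has no real nodes, $\R K(t)$
tends to $\R X(t)$ in the $C^1$-topology as $\lambda\to0$.
\end{proof}

\begin{coro}\label{coro-construct}
Let $W(t)$ be the union of pairwise skew lines $W_i(t)=\gamma_i(t)o$, where the
maps $\gamma_1,\dots,\gamma_n:T\to\SL$ are continuous and $T$ is compact.
Suppose that all multiplicities are at least $m\ge2\nu$. Then the satellites of
$W(t)$ are realized by a continuous family $K(t)$ of smooth irreducible real
curves of degree $l+2\nu$ and genus $l-1$. Moreover, $W_i(t)$ is the core of a
frame of the cluster $\cA_i\subset\R K(t)$.
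\end{coro}
\begin{proof}
The map $D(w,w')=(\eps^{-1}w,\eps w')$ takes the graph of $Z$ to the graph of
$\eps^2Z$. For small $\eps$ the $\nu$ lines $\gamma_i(t)Dx_a$ realize the first
replacement in Definition \ref{def-sat}. We apply Proposition
\ref{prop-construct} to them. If the components of $\R K(t)$ are close enough
to these lines, then $(D^{-1}\gamma_i(t)^{-1},\mathrm{id})$ is a frame of
$\cA_i$. Its core is $W_i(t)$.
\end{proof}

\subsection{Straightening}
\begin{proof}[Proof of Theorem \ref{thm-sat}]
Corollary \ref{coro-construct} shows that (a) implies (b). Condition (b)
implies (c) since $2\nu\le m/n$. Suppose that $L$ has excess at most $m/n$.
Choose frames $(\gamma_i,h_i)$ of the clusters $\cA_i$, with cores $c_i$ and
tubes $U_i$.

In each cluster $\cA_i$ we choose a component $A_i$ such that
\begin{itemize}
\item for every $j=1,\dots,n$ the pseudoline $\gamma_jA_i$ is shorter than
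$2\pi$ and $\eta$-close to a line;
\item $A_i$ lies in a bundle $(i,a)$ with $x_a\in O_0$, and $\gamma_iA_i$ is
$\eta$-close to $h_i(x_a)$.
\end{itemize}
This is possible. More than $2\eta Nm$ components lie in bundles with
$x_a\in O_0$. At most $\eta Nm$ of them violate the second condition, and by
Lemma \ref{lem-crofton} at most $n\cdot C(\eta)m/n\le\eta Nm$ violate the first.

Each $x_a$ is isotopic to $o$ in $\rp^3\smallsetminus r$, so the link
$A_1\cup\dots\cup A_n$ is isotopic to $W$. The tube $U_i$ contains $A_i$ and
$c_i$ in its interior. By Lemma \ref{lem-tube} and Proposition \ref{prop-cores}
it is disjoint from $A_j$ and $c_j$ for $j\ne i$. It suffices to show that
$A_i$ is isotopic to $c_i$ inside $U_i$, as we can then straighten the
components one after another.

The normal projection of $\gamma_iU_i$ to its central line multiplies lengths
by at most $1/\cos\frac15<\frac32$. On $\gamma_iA_i$ it has degree one and gives
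a path shorter than $3\pi$. So some regular value has fewer than three
preimages, and hence exactly one. Thus a meridian disk of $U_i$ meets $A_i$
transversally in a single point. It follows that $A_i$ is isotopic in $U_i$ to
the connected sum of $c_i$ and a classical knot. The meridian of $c_i$ has
infinite order in $\pi_1(\rp^3\smallsetminus c_i)$, so by van Kampen's theorem
the group of this knot embeds in $\pi_1(\rp^3\smallsetminus A_i)$. The latter
group is $\Z$ because $A_i$ is isotopic to a line. Hence the knot is trivial.
\end{proof}

\section{Hyperboloidal weaves}

In this section $(x,y,z)$ are affine coordinates of the point $(1:x:y:z)$.
Consider the hyperboloid $z=xy$. We orient its lines $\{x=\xi,\ z=\xi y\}$ by
increasing $y$, and its lines $\{y=\omega,\ z=\omega x\}$ by decreasing $x$.

\begin{defn}
Let $S=(S_{ij})$ be a matrix with entries $\pm1$. Take the lines $x=i$ and
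$y=j$ of the hyperboloid, one for each row $i$ and one for each column $j$.
Near their intersection point push the line $x=i$ slightly up if $S_{ij}=1$ and
slightly down if $S_{ij}=-1$. The resulting link $W(S)$ is called the
{\em weave} of $S$.
\end{defn}

These links are projective relatives of the bipartite weaving patterns of
Pach, Pollack and Welzl \cite{PPW}. Each component of a weave is isotopic to a
line.

\begin{lem}\label{lem-weave}
Let $\xi_1<\xi_2<\cdots$ and $\omega_1<\omega_2<\cdots$, and let $\phi_i$,
$\psi_j$ be real polynomials of degree at most two. Suppose that the matrix
\begin{equation}\label{eq-F}
F_{ij}=\phi_i(\omega_j)-\psi_j(\xi_i)
\end{equation}
has sign pattern $S$. Then for small $\eps>0$ the weave $W(S)$ is isotopic to a
union of lines $P_i$, $R_j$. They are represented by bivectors which depend
polynomially on $\eps$ and on the data, and satisfy
$\la P_i,R_j\ra=\eps F_{ij}+O(\eps^2)$.
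\end{lem}
\begin{proof}
Write $\phi_i=\phi_{i0}+\phi_{i1}y+\phi_{i2}y^2$ and
$\psi_j=\psi_{j0}+\psi_{j1}x+\psi_{j2}x^2$. We put
\begin{align*}
P_i&=(1,\xi_i,0,\eps\phi_{i0})\wedge
(0,-\eps\phi_{i2},1,\xi_i+\eps\phi_{i1}),\\
R_j&=(0,1,-\eps\psi_{j2},\omega_j+\eps\psi_{j1})\wedge
(1,0,\omega_j,\eps\psi_{j0}).
\end{align*}
As $\eps\to0$ these lines tend to the lines $x=\xi_i$ and $y=\omega_j$ of the
hyperboloid. The height $z-xy$ equals $\eps\phi_i(y)$ on $P_i$ and
$\eps\psi_j(x)$ on $R_j$. So $P_i$ passes above $R_j$ exactly when $F_{ij}>0$.
The formula for $\la P_i,R_j\ra$ is obtained by expanding the determinant.
\end{proof}

Applying the lemma to $1\times1$ matrices, we see that in any weave the
components of the $i$th row and the $j$th column have linking number
$S_{ij}/2$. Let $\cM(S)$ be the space of real matrices of rank at most 6 with
sign pattern $S$. If lines $P_i$, $R_j$ have the linking numbers of $W(S)$,
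then the matrix $\la P_i,R_j\ra$ belongs to $\cM(S)$. So does every matrix
\eqref{eq-F} with sign pattern $S$.

A (simple) {\em order type} on $\{0,\dots,k\}$ is an alternating function
$\chi$ on triples of distinct elements with values $\pm1$. A {\em realization}
of $\chi$ consists of vectors $v_0,\dots,v_k\in\R^3$ with
$\sign\det(v_i,v_j,v_p)=\chi(i,j,p)$. It determines the 3-dimensional subspace
of $\R^{k+1}$ formed by the values $(f(v_0),\dots,f(v_k))$ of linear
functionals $f$. The {\em realization space} $\cR(\chi)$ is the set of all such
subspaces, with the topology of the Grassmannian. Recall that $\exists\R$ is
the class of problems reducible in polynomial time to real solvability of
systems of polynomial equations and inequalities with integer coefficients.

\begin{thm}[Mn\"ev \cite{Mn}; Goodman, Pollack and Sturmfels \cite{GPS}]
\label{thm-mnev}\
\begin{itemize}
\item[(a)] Deciding whether $\cR(\chi)$ is non-empty is $\exists\R$-complete.
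\item[(b)] Every finite simplicial complex is homotopy equivalent to
$\cR(\chi)$ for some $\chi$.
\item[(c)] There is $c>0$ such that for arbitrarily large $k$ some $k+1$ points
in general position in the affine plane have the following property. In every
configuration of the same order type there are two triangles whose areas have
ratio at least $2^{2^{ck}}$.
\end{itemize}
\end{thm}

For (a) and (b) see also \cite{Sh}, \cite{Ma} and \cite[Section 8.6]{OM}.
We now encode order types by weaves. Encoding them by sign patterns of
matrices of rank 3 is standard, cf.~\cite{BK}.

\begin{prop}\label{prop-encode}
Given $\chi$, one can compute in polynomial time a sign matrix $S$ with
$O(k^2)$ rows and columns which has the following properties.
\begin{itemize}
\item[(a)] There is a continuous map $E:\cM(S)\to\cR(\chi)$. If $F\in\cM(S)$
has integer entries bounded by $B\ge2$, then $E(F)$ has a basis of integer
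vectors with entries bounded by $B^{O(1)}$.
\item[(b)] Every continuous map from a compact space $T$ to $\cR(\chi)$ is
homotopic to $t\mapsto E(F(t))$, where $F(t)$ is a matrix as in Lemma
\ref{lem-weave} whose data depend continuously on $t$.
\end{itemize}
In particular, $W(S)$ is isotopic to a union of lines if and only if
$\cR(\chi)\ne\emptyset$.
\end{prop}
\begin{proof}
We are free to renumber the elements and to replace some $v_i$ by $-v_i$.
We change signs so that $\chi(0,1,j)=1$ for all $j\ge2$. If $\chi$ is
realizable, then the relation $\chi(0,i,j)=1$ is a linear order on
$\{1,\dots,k\}$, given by the angles of the vectors in $\R^3/v_0$. So we may
assume that either $\cR(\chi)=\emptyset$, or $\chi(0,i,j)=1$ for all $0<i<j$.

Let $M$ be the matrix with rows $p=0,\dots,k$ and columns
$b=(i,j,\sigma,\tau)$, where $i<j$ and $\sigma,\tau=\pm1$, defined by
$$M_{ib}=\sigma,\qquad M_{jb}=\tau,\qquad
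M_{pb}=\chi(i,j,p)\ \text{ for }p\ne i,j.$$
The matrix $S$ has rows $(p,\sigma_1,\sigma_2)$, where
$p\in\{0,\dots,k,\infty\}$ and $\sigma_1,\sigma_2=\pm1$, listed in the order of
increasing $p$. Its columns are the pairs $(b,\rho)$ with $\rho=\pm1$, followed
by two more columns $e_1,e_2$. The row $(p,\sigma_1,\sigma_2)$ has the entries
$\sigma_1$ and $\sigma_2$ in the columns $e_1$ and $e_2$. Its entry in the
column $(b,\rho)$ is $M_{pb}$ if $p\ne\infty$, and $\rho$ if $p=\infty$.

(a) Let $F\in\cM(S)$. The rows $(p,1,\sigma_2)$ and $(p,-1,\sigma_2)$ have
entries $a_+>0$ and $a_-<0$ in the column $e_1$. We replace each such pair of
rows with their combination with coefficients $|a_-|$ and $a_+$. The column
$e_1$ becomes zero and we delete it. The new rows lie in a hyperplane of the
old row space, so the rank drops. The signs in the other columns are preserved.
We eliminate $e_2$ in the same way. Then we eliminate the row $\infty$ by
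combining the columns $(b,1)$ and $(b,-1)$. The result is a matrix $G$ of rank
at most 3 with sign pattern $M$. We define $E(F)$ as its column space.

Write $G_{pb}=f_b(v_p)$, where $v_p\in\R^3$ and $f_b$ are linear functionals.
The four functionals with given $i,j$ take all four combinations of signs on
$v_i,v_j$. So these two vectors are independent, and some convex combination of
the four functionals vanishes on both. It has the sign $\chi(i,j,p)$ on every
other $v_p$, and it is proportional to $\det(v_i,v_j,\cdot\,)$. Therefore the
symmetric function $\chi(i,j,p)\sign\det(v_i,v_j,v_p)$ is non-zero and does not
change when one of its arguments is changed. Hence it is constant, and either
the vectors $v_p$ or the vectors $-v_p$ realize $\chi$. The rank of $G$ is
exactly 3, since otherwise we could have chosen coplanar vectors $v_p$. So
$E(F)$ lies in $\cR(\chi)$ and depends continuously on $F$. The bound on the
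entries is clear from the three elimination steps.

(b) Given a realization, consider the functionals
$$f_1=\det(v_0,v_1,\cdot\,),\quad f_0=f_1+\det(v_0,\cdot\,,v_k),\quad
f_2=\det(\,\cdot\,,v_1,v_k).$$
They are positively oriented coordinates, and $f_0(v_p)>0$ for $p\ge1$.
After positive rescaling, $v_0$ becomes $(0,0,1)$ and $v_p$ becomes
$(1,\xi_p,\zeta_p)$ with $0=\xi_1<\dots<\xi_k=1$. The numbers $\xi_p,\zeta_p$
are continuous functions on $\cR(\chi)$. We move $v_0$ to $(\delta,-\delta,1)$
for a small $\delta>0$ and rescale it again. All these operations are
homotopies. Since $T$ is compact, $\delta$ and the small and large parameters
below can be chosen independently of $t$. Thus we may assume that our map is
given by vectors $v_p=(1,\xi_p,\zeta_p)$ with $\xi_0<\dots<\xi_k$.

For $b=(i,j,\sigma,\tau)$ let $\psi_b$ be the affine function with
$\psi_b(\xi_i)=\zeta_i-\sigma\delta_1$ and
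$\psi_b(\xi_j)=\zeta_j-\tau\delta_1$. For small $\delta_1>0$ the matrix
$\zeta_p-\psi_b(\xi_p)$ has sign pattern $M$, and its column space is the given
point of $\cR(\chi)$. Choose a still smaller $\delta_2>0$, then a large
$\xi_\infty$, and put $\zeta_\infty=0$. We assign the following data to the
rows and columns of $S$.
\begin{itemize}
\item The row $(p,\sigma_1,\sigma_2)$ gets the number $\xi_p$ and the
polynomial $\phi$ with $\phi(0)=\zeta_p$, $\phi(1)=\sigma_1$,
$\phi(2)=\sigma_2$.
\item The column $(b,\rho)$ gets $\omega=0$ and
$\psi(x)=\psi_b(x)-\rho\delta_2x^2$.
\item The columns $e_1,e_2$ get $\omega=1,2$ respectively, and $\psi=0$.
\end{itemize}
The resulting matrix \eqref{eq-F} has sign pattern $S$. Up to positive factors
in the columns, the elimination turns it into
$$G_{pb}=\zeta_p-\psi_b(\xi_p)+\frac{\psi_b(\xi_\infty)}{\xi_\infty^2}\,\xi_p^2.$$
Letting $\xi_\infty\to\infty$ gives a homotopy from $E(F(t))$ to the given map.
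So far the numbers $\xi$ and $\omega$ increase only weakly. We make them
strictly increasing by adding small constants, which changes $F(t)$ by a
homotopy in $\cM(S)$.

The last assertion follows from (a), and from (b) with $T$ a point together
with Lemma \ref{lem-weave}.
\end{proof}

\section{Universality of real algebraic links}

\begin{thm}\label{thm-hard}
Given a diagram of a link $L\subset\rp^3$ and integers $d$ and $g$, it is
$\exists\R$-hard to decide whether $L$ is isotopic to $\R K$ for a smooth
irreducible real curve $K\subset\pp^3$ of degree $d$ and genus $g$.

More precisely, for every $\eps>0$ there is a polynomial time algorithm which
converts a system of polynomial equations and inequalities with integer
coefficients into a link $L$ of $l$ pseudolines and an integer $d\le l+l^\eps$
with the following properties.
\begin{itemize}
\item If the system has a real solution, then $L$ is realized by a smooth
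irreducible real curve of degree $d$ and genus $l-1$.
\item Otherwise $L$ is not realized by any smooth real curve of degree at most
$l+l^{1-\eps}$, nor by one of degree $d$.
\end{itemize}
\end{thm}

A space $T$ is a {\em homotopy retract} of $\cH$ if there are continuous maps
$T\to\cH\to T$ whose composition is homotopic to the identity.

\begin{thm}\label{thm-retract}
For every finite simplicial complex $T$ there are a link $L\subset\rp^3$ and
integers $d,g$ such that $T$ is a homotopy retract of the space $\cH$ of smooth
irreducible real curves of degree $d$ and genus $g$ whose real locus is
isotopic to $L$. If $T$ is connected, then it is a homotopy retract of a single
rigid isotopy class.
\end{thm}

In particular, every finitely presented group is a retract of the fundamental
group of a rigid isotopy class.

\begin{thm}\label{thm-close}
There is $c>0$ such that for infinitely many $d$ some smooth irreducible real
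curve $K\subset\pp^3$ of degree $d$ has the following property. If $K'$ is a
smooth real curve of degree $d$ and $\R K'$ is isotopic to $\R K$, then the
distance between some two components of $\R K'$ is less than
$2^{-2^{cd^{1/4}}}$.
\end{thm}

In the three proofs $\chi$ is an order type, $S$ is the matrix of Proposition
\ref{prop-encode}, $n=O(k^2)$ is the number of components of the weave
$W=W(S)$, and $\nu=nN$.

\subsection{Topological classification}
\begin{proof}[Proof of Theorem \ref{thm-hard}]
We convert the system into an order type $\chi$ by Theorem \ref{thm-mnev}(a).
Fix an integer $p\ge1/\eps$. Let $L$ be the satellite of $W$ with all
multiplicities equal to $m=(2n\nu)^p$, and put $d=l+2\nu$. The pattern
$x_1\cup\dots\cup x_N$ is a fixed link in a solid torus, so a diagram of $L$ is
computed in polynomial time. Since $l=\nu m$, we have $l^\eps\ge2n\nu$.
Hence $d\le l+l^\eps$, and both $l^{1-\eps}$ and $d-l$ are at most $m/n$.

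By Proposition \ref{prop-encode} the system has a real solution if and only if
$W$ is isotopic to a union of lines. Both assertions now follow from Theorem
\ref{thm-sat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-close}]
Take $\chi$ from Theorem \ref{thm-mnev}(c), and let $L$ be the satellite of $W$
with all multiplicities equal to $m=2\nu$. By Corollary \ref{coro-construct}
it is realized by a curve $K$ of degree $d=2\nu^2+2\nu=O(k^4)$. Let $K'$ be as
in the theorem, and suppose that the distances between the components of
$\R K'$ exceed $\delta$, where $0<\delta<\frac12$. Choose frames of the clusters
$\cA_i\subset\R K'$, with cores $c_i$.

We claim that $\dist(c_i,c_j)>\delta$ for $i\ne j$. Otherwise there is a path
of rotations, moving no point by more than $\delta$, which makes $c_i$ meet
$c_j$. Apply it to $\cA_i$ and to its frame while keeping $\cA_j$ fixed. The
linking numbers between the two clusters do not change, so we get a
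contradiction with Proposition \ref{prop-cores}.

By \eqref{eq-dist} we have $|\la c_i,c_j\ra|\ge\delta^2/4$, and by Proposition
\ref{prop-cores} the sign of $\la c_i,c_j\ra$ is that of $\lk(W_i,W_j)$.
Rounding the bivectors $100\delta^{-2}c_i$ to integer ones preserves these
signs. Thus $\cM(S)$ contains an integer matrix with entries bounded by
$\delta^{-O(1)}$. By Proposition \ref{prop-encode}(a) the order type $\chi$ is
realized by integer vectors $v_i$ of size $\delta^{-O(1)}$.

Since $\chi$ comes from an affine configuration, the functionals positive on
all $v_i$ form a non-empty cone. Its edges are spanned by cross products
$v_i\times v_j$, and the sum $f$ of three independent such vectors lies in its
interior. The points $v_i/f(v_i)$ of the affine plane $f=1$ have order type
$\chi$, and all ratios of areas of their triangles are bounded by
$\delta^{-O(1)}$. The theorem follows from Theorem \ref{thm-mnev}(c).
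\end{proof}

\subsection{Rigid isotopy classes}
\begin{proof}[Proof of Theorem \ref{thm-retract}]
By Theorem \ref{thm-mnev}(b) there is a homotopy equivalence
$\iota:T\to\cR(\chi)$. Put $m=2\nu$, and let $L$ be the satellite of $W$ whose
$\nu$ multiplicities are $2m,4m,\dots,2^\nu m$. Let $d=l+2\nu$ and $g=l-1$.
It suffices to factor $\iota$ through $\cH$ up to homotopy.

{\em The map $T\to\cH$.}
Proposition \ref{prop-encode}(b) gives a family $F(t)$ such that $E\circ F$ is
homotopic to $\iota$. Lemma \ref{lem-weave} gives a family of configurations of
lines $W_1(t),\dots,W_n(t)$ isotopic to $W$. For small $\eps$ all of them avoid
a fixed line disjoint from the hyperboloid. So in suitable coordinates they are
graphs, and hence they have the form $\gamma_i(t)o$ with continuous
$\gamma_i:T\to\SL$. Corollary \ref{coro-construct} yields a continuous map
$t\mapsto K(t)\in\cH$.

{\em Markings.}
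For oriented components $A,B$ of a link of pseudolines put $s(A,B)=2\lk(A,B)$
if the components are different, and $s(A,\pm A)=\pm1$. A {\em marking} of
$K\in\cH$ is a bijection $\rho$ from the components of $L$ to those of $\R K$,
together with orientations of the latter, which preserves $s$. We claim that
for any two markings $\rho,\rho'$ there is a sign $\kappa$ with
\begin{equation}\label{eq-mark}
s(\rho A,\rho'B)=\kappa\,s(A,B)\qquad\text{for all }A,B.
\end{equation}

Call two components $A,A'$ of $L$ twins if $s(A,\cdot\,)=\pm s(A',\cdot\,)$.
Each class of twins is a union of bundles. By our choice of multiplicities,
different classes have different sizes. So the signed permutation
$\pi=\rho^{-1}\rho'$ preserves every class, that is,
$s(\pi A,\cdot\,)=\kappa_As(A,\cdot\,)$ with $\kappa_A=\pm1$. Then
$s(A,B)=s(\pi A,\pi B)=\kappa_A\kappa_Bs(A,B)$. Since $s$ never vanishes,
$\kappa_A$ does not depend on $A$. This proves \eqref{eq-mark}.

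We call $\rho$ and $\rho'$ equivalent if $\kappa=1$. The markings of $K$ fall
into two classes, which are exchanged by reversing all orientations. These
classes form a double covering $\tilde\cH\to\cH$.

{\em The map $\cH\to\cR(\chi)$.}
For $K\in\cH$ the link $\R K$ has excess at most $m$, so a marking singles out
clusters $\cA_1,\dots,\cA_n\subset\R K$. Given a point of $\tilde\cH$, let
$D_i\subset\Lambda^2\R^4$ be the set of positive linear combinations of the
cores of all frames of $\cA_i$, for all markings in the given class. This is a
non-empty convex set.

Let $i\ne j$, and let $\cA_i$ and $\cA_j$ come from equivalent markings.
By \eqref{eq-mark} each component of $\cA_j$ has linking number $\lk(W_i,W_j)$
with every component of $\cA_i$ other than itself. So Proposition
\ref{prop-cores} gives
\begin{equation}\label{eq-D}
\sign\la w_i,w_j\ra=\sign\lk(W_i,W_j)\qquad
\text{for all }w_i\in D_i,\ w_j\in D_j.
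\end{equation}

A frame remains a frame under a small deformation of $K$, and its core does not
change. So a partition of unity produces continuous maps
$w_i:\tilde\cH\to\Lambda^2\R^4$ with $w_i\in D_i$ at every point. Reversing all
orientations replaces a frame $(\gamma,h)$ with $(\gamma,-h)$, and $D_i$ with
$-D_i$. Subtracting from $w_i$ its composition with the deck transformation, we
may therefore assume that $w_i$ changes sign under this transformation. Then
the functions $\la w_i,w_j\ra$ descend to $\cH$. We let $i$ run over the rows
of $S$ and $j$ over its columns. By \eqref{eq-D} we get a continuous map
$\Phi:\cH\to\cM(S)$.

{\em The composition.}
The curves $K(t)$ come with markings depending continuously on $t$. For these
markings $W_i(t)\in D_i$ by Corollary \ref{coro-construct}. By linear
interpolation in the sets $D_i$, the map $t\mapsto\Phi(K(t))$ is homotopic in
$\cM(S)$ to the family of matrices $\la P_i,R_j\ra$ of Lemma \ref{lem-weave}.
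Dividing by $\eps$ and letting $\eps\to0$, we deform this family to $F(t)$.
Thus $t\mapsto E(\Phi(K(t)))$ is homotopic to $\iota$, as required.

Finally, $\cH$ is a union of rigid isotopy classes. If $T$ is connected, then
all the curves $K(t)$ lie in one of them.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} Bhangale, A. and Kopparty, S.,
{\em The complexity of computing the minimum rank of a sign pattern matrix},
arXiv:1503.04486.

\bibitem{Bj} Bj\"orklund, J.,
{\em Real algebraic knots of low degree},
J. Knot Theory Ramifications {\bf 20:9} (2011), 1285--1309.

\bibitem{OM} Bj\"orner, A., Las Vergnas, M., Sturmfels, B., White, N. and
Ziegler, G. M.,
{\em Oriented matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Ch} Chow, W.-L.,
{\em On the geometry of algebraic homogeneous spaces},
Ann. of Math. {\bf 50} (1949), 32--67.

\bibitem{Fo} Forster, J.,
{\em A linear lower bound on the unbounded error probabilistic communication
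complexity}, J. Comput. System Sci. {\bf 65} (2002), 612--625.

\bibitem{GPS} Goodman, J. E., Pollack, R. and Sturmfels, B.,
{\em The intrinsic spread of a configuration in $\R^d$},
J. Amer. Math. Soc. {\bf 3} (1990), 639--651.

\bibitem{Harnack} Harnack, A.,
{\em \"Uber die Vieltheiligkeit der ebenen algebraischen Curven},
Math. Ann. {\bf 10} (1876), 189--198.

\bibitem{HH} Hartshorne, R. and Hirschowitz, A.,
{\em Smoothing algebraic space curves},
Lecture Notes in Math. {\bf 1124} (1985), 98--131.

\bibitem{He} Hersch, J.,
{\em Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques
homog\`enes}, C. R. Acad. Sci. Paris S\'er. A {\bf 270} (1970), 1645--1648.

\bibitem{Hilbert} Hilbert, D.,
{\em Mathematical problems},
Bull. Amer. Math. Soc. {\bf 8} (1902), 437--479.

\bibitem{Ma} Matou\v{s}ek, J.,
{\em Intersection graphs of segments and $\exists\R$}, arXiv:1406.2636.

\bibitem{MO1} Mikhalkin, G. and Orevkov, S.,
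{\em Real algebraic knots and links of small degree},
J. Knot Theory Ramifications {\bf 25:12} (2016), 1642010.

\bibitem{MO2} Mikhalkin, G. and Orevkov, S.,
{\em Maximally writhed real algebraic links},
Invent. Math. {\bf 216} (2019), 125--152.

\bibitem{MO3} Mikhalkin, G. and Orevkov, S.,
{\em Rigid isotopy of maximally writhed links}, arXiv:1902.03910.

\bibitem{Mn} Mn\"ev, N. E.,
{\em The universality theorems on the classification problem of configuration
varieties and convex polytopes varieties},
Lecture Notes in Math. {\bf 1346} (1988), 527--543.

\bibitem{PPW} Pach, J., Pollack, R. and Welzl, E.,
{\em Weaving patterns of lines and line segments in space},
Algorithmica {\bf 9} (1993), 561--571.

\bibitem{Sh} Shor, P. W.,
{\em Stretchability of pseudolines is NP-hard},
DIMACS Ser. Discrete Math. Theoret. Comput. Sci. {\bf 4} (1991), 531--554.

\bibitem{VV} Viro, J. and Viro, O.,
{\em Configurations of skew lines}, arXiv:math/0611374.

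\bibitem{Vi} Viro, O.,
{\em Encomplexing the writhe},
Amer. Math. Soc. Transl. Ser. 2 {\bf 202} (2001), 241--256.

\end{thebibliography}

\end{document}
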